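\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\fr}{\hfill$\blacksquare$}

\title{Stability of Ricci curvature bounds and heat flows\\ under exponential integrability of the curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
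\maketitle

\begin{abstract}
We study converging sequences of pointed metric measure spaces with no uniform lower bound on the Ricci curvature, no bound on the dimension and no compactness. If the negative part $k_n^-$ of the curvature is such that $e^{ck_n^-}$ is locally bounded in $L^1$ for some $c>0$, then the Cheeger energies Mosco-converge and the heat flows converge. No slower growing function can replace the exponential. The curvature bounds pass to their weak limit along transports shorter than $\pi\sqrt c$, and the spectra converge when the diameters stay below $\frac\pi2\sqrt c$; both constants are optimal. For manifolds of dimension at most $N$, Mosco-convergence follows from an $L^p$ bound on $k_n^-$ with $p>N/2$, without smallness or non-collapsing assumptions.
\end{abstract}

\tableofcontents

\section{Introduction}

Convergence of distances and measures does not by itself force convergence of energies or of Laplacians. That it does so under curvature bounds was shown by Fukaya \cite{Fu} and Cheeger--Colding \cite{CC}. Gigli, Mondino and Savar\'e \cite{GMS} proved a dimension-free version for the $\CD(K,\infty)$ spaces of Lott--Villani \cite{LV} and Sturm \cite{St06}. Along a sequence of such spaces converging in the pointed measured Gromov (pmG) sense, with the same constant $K$, the curvature condition is stable, the Cheeger energies Mosco-converge and the heat flows converge. In the Riemannian case, under a tightness assumption, so do the eigenvalues.

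Later work has gone mainly in two directions.
\begin{itemize}
\item One keeps a pointwise lower bound which is uniform along the sequence, at least locally. This includes results on other Sobolev exponents \cite{AH,NRV}, on convergence in concentration \cite{GV}, on local bounds \cite{ANRV}, and on the stability of semicontinuous variable bounds \cite{St15,Ke17}.
\item The other allows integral bounds, for manifolds of fixed dimension $N$. Ketterer \cite{Ke21} showed that the limit is $\CD(K,N)$ when the part of the Ricci curvature below $K$ tends to zero in $L^p$, $p>N/2$. Carron, Mondello and Tewodrose \cite{CMT} proved Mosco-convergence under a uniform Kato bound.
\end{itemize}

In this paper we determine which integral bounds can replace the constant $K$ in \cite{GMS}. We use Sturm's condition $\CD(k,\infty)$, where $k$ is a function \cite{St15}. On a manifold with measure $e^{-V}{\rm vol}$ it expresses ${\rm Ric}+{\rm Hess}\,V\ge k$. Let $(X_n,\sfd_n,\mm_n,\bar x_n)$ be a pmG-converging sequence of $\CD(k_n,\infty)$ spaces such that, for some $c>0$,
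\begin{equation}\label{eq:intro}
\sup_n\int_{B_R(\bar x_n)}e^{ck_n^-}\,\d\mm_n<\infty\qquad\text{for every }R>0.
\end{equation}
The spaces may be branching, non-Riemannian, not locally compact and of infinite mass. We prove that:
\begin{itemize}
\item[i)] the Cheeger energies Mosco-converge, the heat flows converge, and quadraticity of the energy passes to the limit (Theorem \ref{thm:mosco});
\item[ii)] if $k$ is a \emph{weak} limit of the functions $k_n$, truncated from above, then the limit space satisfies the $\CD(k,\infty)$ inequality for transports shorter than $\pi\sqrt c$ (Theorem \ref{thm:cd});
\item[iii)] for quadratic energies, the eigenvalues converge if the diameters stay below $\frac\pi2\sqrt c$. For every $c>0$, they converge under measured Gromov--Hausdorff convergence to a compact space whose measure has full support (Theorem \ref{thm:spec}).
\end{itemize}
The same method also gives:
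\begin{itemize}
\item[iv)] the conclusions of i) for weighted manifolds with ${\rm Ric}_N\ge k_n$, $2\le N<\infty$, when $e^{ck_n^-}$ is replaced in \eqref{eq:intro} by $(k_n^-)^p$ with $p>N/2$ (Theorem \ref{thm:mosco}). The integrals need not be small and the manifolds may collapse.
\end{itemize}
Finally, the thresholds are exact (Theorem \ref{thm:sharp}):
\begin{itemize}
\item[v)] for nondecreasing $\Phi\ge1$, local bounds on $\int\Phi(k_n^-)\,\d\mm_n$ imply Mosco-convergence \emph{if and only if} $\liminf_{r\to\infty}r^{-1}\log\Phi(r)>0$. The constants $\pi$ and $\pi/2$ cannot be increased, and iv) fails for $p=N/2$ when $N>2$.
\end{itemize}
For $k_n\equiv K$, condition \eqref{eq:intro} holds with every $c$, and one is back in the setting of \cite[Theorems 4.9, 6.8, 6.11, 7.2, 7.8]{GMS}. By heat flow we mean the $L^2$-gradient flow of the Cheeger energy. We do not address its identification with the Wasserstein gradient flow of the entropy.

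The proof of Mosco-convergence in \cite{GMS} goes through the slope of the entropy and needs its uniform semiconvexity. This is not available here: under \eqref{eq:intro} the limit space can even be disconnected. We use two other arguments.

\smallskip\noindent{\bf (A)} \underline{Geodesics of least average entropy.} The densities along geodesics of $X_n$ may oscillate together with $k_n$, so the curvature term does not converge. We select in the limit space a geodesic minimizing the time integral of the entropy, and compare it with geodesics of $X_n$ only on very short time intervals. On those intervals the entropies converge, which excludes oscillations.

\smallskip\noindent{\bf (B)} \underline{Density bounds after discarding mass.} Rajala \cite{Ra} built geodesics with bounded density in $\CD(K,\infty)$ spaces by minimizing the excess mass of dyadic midpoints, following a suggestion of Sturm. Under \eqref{eq:intro} we show that the excess is exponentially small, and we discard it at every scale. Duality for a partial transport problem, of the kind studied in \cite{CM}, then approximates Sobolev functions by Lipschitz ones uniformly in $n$. Geodesics with density bounds were used for Mosco-convergence in \cite{NRV}, through polygonal test plans.

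\section{Notation and preliminary results}

Throughout, $(Z,\sfd)$ is a complete separable metric space and $B_R$ is the open ball of radius $R$ about a fixed point. Reference measures are nonzero Borel measures that are finite on bounded sets.

\subsection{Optimal transport}

We refer to \cite{Vi} for background. All transported measures have bounded support, and $W_2^2(\mu_0,\mu_1):=\min\int\sfd^2\,\d\sigma$ is used for any two measures with the same finite mass. Geodesics $\gamma$ are parametrized on $[0,1]$, with $|\dot\gamma|=\sfd(\gamma_0,\gamma_1)$ and $\e_t(\gamma):=\gamma_t$. Every $W_2$-geodesic can be written as $\mu_t=(\e_t)_\sharp\Pi$ for an optimal geodesic plan $\Pi$.

A pair $(\mu_0,\mu_1)$ is called \emph{$\ell$-short} if every optimal plan between the two measures is concentrated on $\{\sfd\le\ell\}$. We shall use two standard facts.
\begin{itemize}
\item[(S1)] If $\sigma$ is optimal and $\sigma'\le\sigma$, replacing $\sigma'$ by any optimal plan with the same marginals leaves $\sigma$ optimal. So the marginals of $\sigma'$ are $\ell$-short if those of $\sigma$ are.
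\item[(S2)] Call a finite family $(\mu_s)$, including $s=0,1$, a discrete geodesic if $W_2(\mu_s,\mu_t)=|s-t|W_2(\mu_0,\mu_1)$. Gluing any optimal plans between consecutive measures gives a measure on chains $(x_s)$ with $\sfd(x_s,x_t)=|s-t|\sfd(x_0,x_1)$, whose endpoints are optimally coupled. So $(\mu_s,\mu_t)$ is $|s-t|\ell$-short if $(\mu_0,\mu_1)$ is $\ell$-short.
\end{itemize}

\subsection{Variable lower Ricci bounds}

Put $\Ent(\mu):=\int\rho\log\rho\,\d\mm$ if $\mu=\rho\mm$, and $\Ent(\mu):=+\infty$ otherwise. If $\mu$ is a probability measure concentrated on a bounded set $B$ and $\xi$ is bounded below, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\int\xi\,\d\mu\le\Ent(\mu)+\log\int_Be^{\xi}\,\d\mm .
\end{equation}
Let $G(s,t):=\min\{s,t\}-st$ be the Green function of $[0,1]$.

\begin{definition}\label{def:cd}
Let $k:Z\to\R$ be Borel and $L\in(0,\infty]$. We say that $(Z,\sfd,\mm)$ satisfies $\CD_L(k,\infty)$ if every $\ell$-short pair of probability measures with finite entropy, $\ell<L$, is joined by an optimal geodesic plan $\Pi$ such that $\int_0^1\!\int k^-(\gamma_s)|\dot\gamma|^2\,\d\Pi\,\d s<\infty$ and, for $\mu_t:=(\e_t)_\sharp\Pi$ and all $t\in[0,1]$,
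\begin{equation}\label{eq:cd}
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\int_0^1G(s,t)\int k(\gamma_s)|\dot\gamma|^2\,\d\Pi(\gamma)\,\d s.
\end{equation}
For $L=\infty$ we write $\CD(k,\infty)$.
\end{definition}

The condition of \cite{St15}, where $k$ is lower semicontinuous and bounded below, implies this one for every $L$. The parameter $L$ is introduced in order to obtain a class which is closed under convergence.

Exponential integrability enters through the following estimate.

\begin{lemma}\label{le:sine}
Assume $\CD_L(k,\infty)$. Let $B$ be bounded with $\int_Be^{ck^-}\d\mm\le A$, and put $E:=\Ent+\log A$. Let $(\mu_t)$ be the geodesic of Definition \ref{def:cd} for an $\ell$-short pair, where $0<\ell<L\wedge\pi\sqrt c$ and $B$ contains the closed $\ell$-neighbourhood of $\supp\mu_0$. Then, with $\omega:=\ell/\sqrt c$,
\begin{equation}\label{eq:sine}
0\le E(\mu_t)\le\frac{\sin((1-t)\omega)}{\sin\omega}E(\mu_0)+\frac{\sin(t\omega)}{\sin\omega}E(\mu_1).
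\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:gibbs}, $0\le c\int k^-\d\mu_t\le E(\mu_t)$. By Definition \ref{def:cd}, $E(\mu_t)$ is bounded. Let $y(t)$ be the right-hand side of \eqref{eq:sine}; it solves $y''+\omega^2y=0$. From \eqref{eq:cd}, the function $v(t):=(E(\mu_t)-y(t))^+$ satisfies $v(t)\le\omega^2\int_0^1G(s,t)v(s)\,\d s$ for every $t$. The operator with kernel $G$ has norm $\pi^{-2}$ on $L^2(0,1)$. Hence $v=0$ almost everywhere, and then everywhere.
\end{proof}

\subsection{Cheeger energy}

We write $\Ch(f)=\frac12\int|{\rm D}f|^2\,\d\mm$ for the Cheeger energy and $\lip f$ for the local Lipschitz constant. The following facts hold without curvature assumptions \cite{AGS13,AGS14}.
\begin{itemize}
\item[(C1)] $\Ch$ is convex, $2$-homogeneous and lower semicontinuous on $L^2(\mm)$, and it does not increase under truncation. For Lipschitz $f$ one has $|{\rm D}f|\le\lip f$.
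\item[(C2)] If $\Pi$ is a finite measure on geodesics in a bounded set and $(\e_s)_\sharp\Pi\le C\mm$ for all $s$, then $\int|f(\gamma_0)-f(\gamma_1)|\,\d\Pi\le\int_0^1\!\int|{\rm D}f|(\gamma_s)|\dot\gamma|\,\d\Pi\,\d s$.
\item[(C3)] If $\Ch(f)<\infty$, there are Lipschitz functions $f_j$ with bounded support such that $f_j\to f$ in $L^2$ and $\frac12\int(\lip_af_j)^2\,\d\mm\to\Ch(f)$. Here $\lip_a\ge\lip$ is the asymptotic Lipschitz constant, an upper semicontinuous function.
\item[(C4)] If $\psi$ is bounded and Lipschitz, so is $Q_s\psi(x):=\inf_y\{\psi(y)+\sfd^2(x,y)/2s\}$, and
$\frac12\int_0^t(\lip Q_s\psi)^2\,\d s\le\psi-Q_t\psi$ pointwise.
\end{itemize}

\subsection{Converging spaces}

By \cite[Theorem 3.15]{GMS}, a pmG-converging sequence can be realized in a single space. From now on, $\mm_n$, $n\in\N\cup\{\infty\}$, are reference measures on $Z$ such that
\[
\int\xi\,\d\mm_n\to\int\xi\,\d\mm_\infty\qquad\text{for every }\xi\in C_{bs}(Z),
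\]
where $C_{bs}(Z)$ is the space of bounded continuous functions with bounded support. We put $X_n:=\supp\mm_n$ and write $\Ent_n$, $\Ch_n$ for the corresponding functionals. Assumption \eqref{eq:intro} becomes
\begin{equation}\label{eq:H}
(Z,\sfd,\mm_n)\text{ is }\CD_L(k_n,\infty)\text{ for }n\in\N,\qquad
\sup_{n\in\N}\int_{B_R}e^{ck_n^-}\d\mm_n<\infty\text{ for every }R.
\end{equation}

On probability measures supported in a fixed ball, $\Ent_n$ $\Gamma$-converges to $\Ent_\infty$ for weak convergence, with recovery sequences supported in any larger ball. Moreover, sequences with bounded entropy are tight. These are \cite[Propositions 4.7 and 4.1]{GMS}, applied to the restrictions of $\mm_n$ to a ball with $\mm_\infty$-negligible boundary.

As in \cite[Section 6.1]{GMS}, functions $f_n\in L^2(\mm_n)$ converge \emph{$L^2$-weakly} to $f$ if their norms are bounded and $\int\xi f_n\,\d\mm_n\to\int\xi f\,\d\mm_\infty$ for all $\xi\in C_{bs}(Z)$. They converge \emph{$L^2$-strongly} if the norms converge as well. Bounded sequences have weakly converging subsequences, and the scalar product of a weakly and a strongly converging sequence passes to the limit.

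\section{Stability of variable Ricci curvature bounds}

\begin{theorem}[Curvature bounds pass to weak limits]\label{thm:cd}
Assume \eqref{eq:H} with $|k_n|$ in place of $k_n^-$, and suppose that $\int\xi k_n\,\d\mm_n\to\int\xi k\,\d\mm_\infty$ for every $\xi\in C_{bs}(Z)$. Then $(Z,\sfd,\mm_\infty)$ satisfies $\CD_{L\wedge\pi\sqrt c}(k,\infty)$.
\end{theorem}

\begin{remark}{\rm
Under \eqref{eq:H}, the additional assumptions hold after truncating $k_n$ from above and extracting a subsequence. By convexity, $\int_{B_R}e^{c|k|}\d\mm_\infty\le\liminf_n\int_{B_R}e^{c|k_n|}\d\mm_n$. So for $L\le\pi\sqrt c$ the limit satisfies the same assumptions as the sequence. If $L=\infty$ and the bound holds for every $c$, the limit is $\CD(k,\infty)$.}\fr
\end{remark}

\subsection{Two approximation lemmas}

\begin{lemma}\label{le:short}
Let $(\nu_0,\nu_1)$ be an $\ell$-short pair of probability measures supported in $B_R$, with $\Ent_\infty(\nu_i)<\infty$, and let $\ell'>\ell$. For large $n$ there are $\ell'$-short pairs of probability measures $(\nu_0^n,\nu_1^n)$, supported in $B_{R+1}$, such that $\nu_i^n\to\nu_i$ weakly and $\Ent_n(\nu_i^n)\to\Ent_\infty(\nu_i)$.
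\end{lemma}
\begin{proof}
Start from recovery sequences for the entropy. For each $n$, choose among their optimal plans one that maximizes the mass $\eta_n$ of the closed set $\{\sfd\ge\ell'\}$. Cluster points of these plans are optimal for $(\nu_0,\nu_1)$, so $\eta_n\to0$. Remove this part of the plan. By (S1) and maximality, the remaining marginals form an $\ell'$-short pair.

The function $r\log r$ is superadditive, and each removed marginal has entropy at least $\eta_n\log(\eta_n/\mm_n(B_{R+1}))=o(1)$. Hence the removal and the subsequent normalization increase the entropies by at most $o(1)$. The $\Gamma$-liminf inequality gives their convergence.
\end{proof}

\begin{lemma}\label{le:ws}
Under the assumptions of Theorem \ref{thm:cd}, let $\nu_n\to\nu$ weakly be probability measures supported in a fixed ball, with $\Ent_n(\nu_n)\to\Ent_\infty(\nu)<\infty$. Then
\[
\lim_{M\to\infty}\limsup_n\int_{\{|k_n|>M\}}|k_n|\,\d\nu_n=0,\qquad
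\int\xi k_n\,\d\nu_n\to\int\xi k\,\d\nu\quad\text{for every }\xi\in C_b(Z).
\]
\end{lemma}
\begin{proof}
Restrict the reference measures to a larger ball with $\mm_\infty$-negligible boundary, and write $\nu_n=\rho_n\mm_n$, $\nu=\rho\mm_\infty$. The densities are uniformly integrable. So the measures $({\rm id},\rho_n)_\sharp\mm_n$ are tight, and any cluster point has conditional barycentre $\rho(x)$ at $\mm_\infty$-a.e.\ $x$. Its integral of $r\log r$ is at most $\Ent_\infty(\nu)$. By strict convexity, it equals $({\rm id},\rho)_\sharp\mm_\infty$.

Consequently $\rho_n\wedge M\to\rho\wedge M$ $L^2$-strongly. Since the entropies converge, $\rho_n\log\rho_n$ is also uniformly integrable with respect to $\mm_n$. The same then holds for $|k_n|\rho_n$, because
\[
\tfrac c2|k_n|\rho_n\le\rho_n\log\rho_n-\rho_n+e^{c|k_n|/2}.
\]
This gives the first claim. It also reduces the second to the convergence of $\int\xi k_n(\rho_n\wedge M)\,\d\mm_n$, which is a weak--strong product.
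\end{proof}

\subsection{Proof of Theorem \ref{thm:cd}}

Let $(\mu_0,\mu_1)$ be an $\ell$-short pair of probability measures with finite $\Ent_\infty$. Fix $\ell<\ell'<L\wedge\pi\sqrt c$ and put $\omega:=\ell'/\sqrt c<\pi$. All measures below are supported in a fixed large ball $B$. Put $A:=\sup_n\int_Be^{c|k_n|}\d\mm_n$ and $E_n:=\Ent_n+\log A\ge0$ for $n\in\N\cup\{\infty\}$.

\smallskip\noindent{\bf Step 1: competitors.}
Let $\mu_a,\mu_b$, with $a<b$, be points of finite entropy on a geodesic from $\mu_0$ to $\mu_1$, or let $(a,b)=(0,1)$. By (S2) and Lemma \ref{le:short} we can approximate this pair by $(b-a)\ell'$-short pairs. Let $\Pi^n$ be the plans given for them by Definition \ref{def:cd}.

By Lemma \ref{le:sine}, the time marginals of $\Pi^n$ have bounded entropy, so they are tight. The curves are equi-Lipschitz, hence a subsequence of $\Pi^n$ converges to an optimal geodesic plan $\Pi^{a,b}$ from $\mu_a$ to $\mu_b$. Parametrize its marginals on $[a,b]$. By \eqref{eq:sine} and the $\Gamma$-liminf inequality, $E_\infty$ is bounded along them by the solution of
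\begin{equation}\label{eq:ode}
y''+\omega^2y=0,\qquad y(a)=E_\infty(\mu_a),\quad y(b)=E_\infty(\mu_b).
\end{equation}

\noindent{\bf Step 2: choice of the geodesic.}
We minimize $\int_0^1E_\infty(\mu_t)\,\d t$ among geodesics from $\mu_0$ to $\mu_1$. The infimum is finite by Step 1. Along a minimizing sequence, every time interval of length $\eta$ contains a time at which $E_\infty\le C/\eta$. Sublevels of $E_\infty$ are compact and the curves are equi-Lipschitz, so their values lie in a totally bounded set. The Arzel\`a--Ascoli theorem and Fatou's lemma give a minimizer $(\mu_t)$. Let $\Pi$ be a plan representing it, and put $u(t):=E_\infty(\mu_t)$.

We claim that $u\le y$ on $[a,b]$, with $y$ as in \eqref{eq:ode}, whenever $u(a)$ and $u(b)$ are finite. Since $u$ is lower semicontinuous, the set $\{u>y\}$ is open. Suppose it has a component $(a',b')$. Then $u\le y$ at $a'$ and $b'$. Solutions of \eqref{eq:ode} are monotone in their boundary values, so $E_\infty\le y<u$ along $\Pi^{a',b'}$ on $(a',b')$. This contradicts minimality.

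Taking $(a,b)=(0,1)$ shows that $u$ is bounded. Taking arbitrary $a,b$ then shows that $u(t)+Ct^2$ is convex for some $C$. Being also lower semicontinuous, $u$ is continuous on $[0,1]$. By \eqref{eq:gibbs}, $\int|k|\,\d\mu_t$ is bounded. It therefore suffices to prove
\begin{equation}\label{eq:goal}
u''(t)\ge\theta(t):=\int k(\gamma_t)|\dot\gamma|^2\,\d\Pi(\gamma)
\end{equation}
at every $t\in(0,1)$ where $u$ has a second order expansion. Indeed, the singular part of $u''$ is nonnegative, so \eqref{eq:goal} then holds in distributions, and this gives \eqref{eq:cd}. Fix such a $t$.

\smallskip\noindent{\bf Step 3: the speed is a function of the position.}
All optimal plans between $\mu_0$ and $\mu_1$ are concentrated on one cyclically monotone set $\Gamma\subset\{\sfd\le\ell\}$ \cite[Theorem 5.10]{Vi}. Consider two geodesics with endpoints in $\Gamma$, with lengths $l_1,l_2$ and at distance $r$ at time $t$. Monotonicity gives
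\[
l_1^2+l_2^2\le(tl_1+r+(1-t)l_2)^2+(tl_2+r+(1-t)l_1)^2,
\]
that is, $t(1-t)(l_1-l_2)^2\le r(l_1+l_2)+r^2$. By McShane extension there is a bounded H\"older function $\xi$ on $Z$ such that $|\dot\gamma|^2=\xi(\gamma_t)$ for all such geodesics. In particular $\theta(t)=\int\xi k\,\d\mu_t$. By (S2) we also have
\begin{equation}\label{eq:speed}
\frac{|\dot\gamma|^2}{4h^2}=\xi(\gamma_{1/2})\qquad\text{for }\Pi^{t-h,t+h}\text{-a.e. }\gamma.
\end{equation}

\noindent{\bf Step 4: passage to the limit.}
Let $\Pi^n$ be the subsequence of Step 1 for the interval $[t-h,t+h]$. Minimality and Fatou's lemma give
\[
\frac1{2h}\int_{t-h}^{t+h}u\le\liminf_n\int_0^1E_n((\e_s)_\sharp\Pi^n)\,\d s .
\]
We estimate the right-hand side by integrating \eqref{eq:cd} in time. Let $h=h_j\downarrow0$, choose $n_j\uparrow\infty$ fast enough, and call $\Pi_j$ the corresponding plan. We obtain
\begin{equation}\label{eq:HH}
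\frac{u(t-h)+u(t+h)}2-\frac1{2h}\int_{t-h}^{t+h}u\ge\int_0^1\frac{s(1-s)}2\int k_{n_j}(\gamma_s)|\dot\gamma|^2\,\d\Pi_j\,\d s-h^3 .
\end{equation}
We also arrange that the end marginals of $\Pi_j$ converge weakly to $\mu_t$, with values of $E_{n_j}$ tending to $u(t)$. By \eqref{eq:speed}, we may further require $\int\big||\dot\gamma|^2/4h^2-\xi(\gamma_{1/2})\big|\,\d\Pi_j\to0$.

Fix $s\in[0,1]$. Since $|\dot\gamma|\le2h\ell'$, the measures $(\e_s)_\sharp\Pi_j$ converge weakly to $\mu_t$. Their entropies converge too: the upper bound is \eqref{eq:sine} with $2h\omega$ in place of $\omega$, and the lower bound is the $\Gamma$-liminf inequality. Moreover, $|\dot\gamma|^2/4h^2-\xi(\gamma_s)$ is uniformly bounded and tends to $0$ in $\Pi_j$-probability. The two assertions of Lemma \ref{le:ws} now yield
\[
\frac1{4h^2}\int k_{n_j}(\gamma_s)|\dot\gamma|^2\,\d\Pi_j\to\int\xi k\,\d\mu_t=\theta(t).
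\]
By \eqref{eq:gibbs} these quantities are bounded uniformly in $s$ and $j$. Thus the right-hand side of \eqref{eq:HH} is $h^2\theta(t)/3+o(h^2)$. The left-hand side is $h^2u''(t)/3+o(h^2)$, and \eqref{eq:goal} follows. \qed

\section{Mosco-convergence of the Cheeger energies}

\begin{theorem}[Convergence of energies and heat flows]\label{thm:mosco}
Assume one of the following.
\begin{itemize}
\item[\rm(a)] Condition \eqref{eq:H} holds for some $c>0$ and $L\in(0,\infty]$.
\item[\rm(b)] For some $N\in[2,\infty)$ and $p>N/2$, each $(X_n,\sfd,\mm_n)$, $n\in\N$, is a complete smooth weighted Riemannian manifold of dimension at most $N$ with ${\rm Ric}_N\ge k_n$, and $\sup_n\int_{B_R}(k_n^-)^p\,\d\mm_n<\infty$ for every $R$.
\end{itemize}
Then:
\begin{itemize}
\item\underline{Weak $\Gamma$-$\liminf$.} If $f_n\to f$ $L^2$-weakly, then $\Ch_\infty(f)\le\liminf_n\Ch_n(f_n)$.
\item\underline{Strong $\Gamma$-$\limsup$.} Every $f\in L^2(\mm_\infty)$ is the $L^2$-strong limit of a sequence with $\Ch_n(f_n)\to\Ch_\infty(f)$.
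\end{itemize}
Moreover, if $f_n\to f$ $L^2$-strongly, the heat flows satisfy ${\sf H}^n_tf_n\to{\sf H}^\infty_tf$ $L^2$-strongly for every $t\ge0$. If $\Ch_n$ is quadratic for every $n\in\N$, so is $\Ch_\infty$.
\end{theorem}

\subsection{Geodesics with almost no compression}

The curvature assumptions are used only through the following statement.

\begin{proposition}\label{prop:good}
Assume {\rm(a)} or {\rm(b)} and fix $R$. There are $\ell_0>0$ and a positive function $\delta=\delta(\ell)$, tending to $0$ as $\ell\downarrow0$, with the following property. For every $n\in\N$, $\ell\le\ell_0$ and every $\ell$-short pair $\mu_0,\mu_1\le\mm_n|_{B_R}$, there is a measure $\Pi$ on geodesics, of mass at least $\mu_0(Z)-\delta\ell^2$, such that
\[
(\e_i)_\sharp\Pi\le\mu_i\ \ (i=0,1),\qquad(\e_s)_\sharp\Pi\le e^\delta\mm_n\ \ (0\le s\le1),\qquad\int|\dot\gamma|^2\,\d\Pi\le W_2^2(\mu_0,\mu_1).
\]
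\end{proposition}

For case (a) we first treat midpoints.

\begin{lemma}[Midpoints with small excess]\label{le:mid}
Assume $\CD_L(k,\infty)$, and let $B$ be bounded with $\int_Be^{ck^-}\d\mm\le A$. Let $\mu_0,\mu_1\le\Lambda\mm$ be $\ell$-short, with $\ell<L$ and $\ell^2\le c$, and let $B$ contain the closed $\ell$-neighbourhood of $\supp\mu_0$. Denote by $\mathcal M$ the set of densities of absolutely continuous midpoints of the pair. Then for every $\lambda>\Lambda$,
\[
F:=\inf_{\rho\in\mathcal M}\int(\rho-\lambda)^+\,\d\mm\le\Lambda A\,(\Lambda/\lambda)^{c/\ell^2}.
\]
\end{lemma}
\begin{proof}
We may assume $F>0$. The set $\mathcal M\subset L^1(B)$ is nonempty and convex, and $\{0\le\phi\le1\}\subset L^\infty(B)$ is weakly$^*$ compact. The minimax theorem gives $\phi:B\to[0,1]$ such that
\begin{equation}\label{eq:minimax}
\int_B\phi\,(\rho-\lambda)\,\d\mm\ge F\qquad\text{for every }\rho\in\mathcal M.
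\end{equation}
Let $(\rho_j)$ be a minimizing sequence for $F$. Then $\int_B\phi(\rho_j-\lambda)\,\d\mm\to F$, and subtracting we find
\[
\int_B\Big((1-\phi)(\rho_j-\lambda)^++\phi\,(\rho_j-\lambda)^-\Big)\d\mm\to0 .
\]
Put $S:=\{\phi=1\}$ and $S_\eta:=\{\phi>1-\eta\}$ for $\eta\in(0,1)$. The last formula implies
\[
a_j:=\int_{S_\eta}\rho_j\,\d\mm\to\lambda\mm(S_\eta)+F\ge a:=\lambda\mm(S)+F>0 .
\]

Lift $(\mu_0,\rho_j\mm,\mu_1)$ to chains as in (S2), and select the chains whose middle point lies in $S_\eta$. Their endpoints form an $\ell$-short pair of mass $a_j$, with densities at most $\Lambda$. After normalization its entropies are at most $\log(\Lambda/a_j)$. Put $\omega:=\ell/\sqrt c\le1$, so that $1/\cos(\omega/2)\le1+\omega^2$. By Lemma \ref{le:sine}, the normalized pair has a midpoint $\nu_j$ with
\begin{equation}\label{eq:spread}
\Ent(\nu_j)+\log A\le(1+\omega^2)\log(\Lambda A/a_j).
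\end{equation}
By (S1), $\rho_j\mm|_{B\setminus S_\eta}+a_j\nu_j$ is a midpoint of $(\mu_0,\mu_1)$. Applying \eqref{eq:minimax} to it, we get
\[
a_j\int\phi\,\d\nu_j\ge\int_{S_\eta}\phi\rho_j\,\d\mm-o(1)\ge(1-\eta)a_j-o(1).
\]
So \eqref{eq:gibbs} with $\xi=-M(1-\phi)$, $M>0$, gives
\[
\liminf_j\Ent(\nu_j)\ge-M\eta-\log\int_Be^{-M(1-\phi)}\,\d\mm .
\]
Combine this with \eqref{eq:spread}, let $\eta\downarrow0$ and then $M\uparrow\infty$. Since $\mm(S)\le a/\lambda$, we obtain
\[
\log(\lambda A/a)\le(1+\omega^2)\log(\Lambda A/a).
\]
This says that $a\le\Lambda A(\Lambda/\lambda)^{1/\omega^2}$, and $F\le a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
We drop the index $n$. Let $B:=B_{R+2}$ and $\ell\le1/2$, and let $A$ bound the curvature integrals over $B$ for all $n$.

\smallskip\noindent{\bf Case (a).}
Assume $\ell<L$ and $\ell^2\le c$, and put $\Lambda_j:=\exp((1-2^{-j})\ell)<2$. We construct discrete geodesics $(\mu^j_s)$, $s\in2^{-j}\mathbb Z\cap[0,1]$, such that $\mu_s^j\le\Lambda_j\mm$ and $\mu_0^j,\mu_1^j$ are the marginals of a part of an optimal plan for $(\mu_0,\mu_1)$. For $j=0$ we take the given pair.

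At level $j$, consecutive measures are $2^{-j}\ell$-short by (S1) and (S2). Lemma \ref{le:mid} provides midpoints $\rho_i\mm$, $i=1,\dots,2^j$, with
\[
\int(\rho_i-\Lambda_{j+1})^+\,\d\mm\le2A\exp(-c\,2^{j-1}/\ell).
\]
Insert them and lift the resulting discrete geodesic to a measure on chains. Multiply this measure by $1\wedge\min_i\big(\Lambda_{j+1}/\rho_i(z_i)\big)$, where the $z_i$ are the inserted points. The marginals of the new measure form a discrete geodesic $(\mu_s^{j+1})$ with the required properties. The mass lost is at most the sum of the excesses. Over all levels, the loss is at most
\[
2A\sum_{j\ge0}2^j\exp(-c\,2^{j-1}/\ell)\le\ell^3\qquad\text{for }\ell\le\ell_0(c,A,L).
\]
For each dyadic $s$, the measures $\mu_s^j$ decrease in $j$, so they converge in total variation. The limits extend by continuity to a $W_2$-geodesic. Its densities are at most $e^\ell$ and its length is at most $W_2(\mu_0,\mu_1)$. A plan representing it satisfies the statement with $\delta(\ell):=\ell$.

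\smallskip\noindent{\bf Case (b).}
We use the Jacobian estimates for optimal transport on manifolds \cite[Chapter 14]{Vi}. Let $\Pi_0$ be the optimal geodesic plan and $\rho_s\mm$ its marginals. For $\Pi_0$-a.e.\ $\gamma$, the function $J(s):=1/\rho_s(\gamma_s)$ has a version that is continuous on $[0,1]$ and smooth on $(0,1)$, with
\[
(\log J)'=\alpha+(N-1)\beta,\qquad\alpha'\le0,\qquad\beta'+\beta^2\le q:=\frac{\ell^2k^-(\gamma_s)}{N-1}.
\]
Here $\alpha$ is the rate of expansion in the direction of motion, and $(N-1)\beta$ is the weighted transversal rate. By assumption $J(0),J(1)\ge1$.

Let $\delta\in(0,1)$, and suppose that $\min J=J(s_0)<e^{-\delta}$. Then $\alpha(s_0)+(N-1)\beta(s_0)=0$. Reversing time if necessary, we may assume $\beta(s_0)\ge0$. On $[s_0,1)$, the function $z:=(\beta-\beta(s_0))^+$ satisfies $z'+z^2\le q$ a.e.\ and $(\log J)'\le(N-1)z$. As in Petersen--Wei \cite{PW}, we compute
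\[
(z^{2p-1}J)'\le\big((2p-1)qz^{2p-2}-(2p-N)z^{2p}\big)J .
\]
Since $z(s_0)=0$, integration and H\"older's inequality give $\int_{s_0}^1z^{2p}J\le C\int_0^1q^pJ$, with $C=C(p,N)$. On the other hand,
\[
1-e^{-\delta/2p}\le\int_{s_0}^1(J^{1/2p})'\le\frac{N-1}{2p}\Big(\int_{s_0}^1z^{2p}J\Big)^{1/2p}.
\]
Hence $\delta^{2p}\le C\int_0^1q^pJ\,\d s$ along every such geodesic. By the definition of $J$, we have $\iint q^pJ\,\d\Pi_0\,\d s\le\ell^{2p}A$. So these geodesics have mass at most $CA(\ell/\delta)^{2p}$.

Let $\Pi$ be the restriction of $\Pi_0$ to the other geodesics. Since $p>1$, we can take $\delta:=\ell^\vartheta$ with $0<\vartheta<\frac{2p-2}{2p+1}$. The loss is then at most $\delta\ell^2$ for small $\ell$.
\end{proof}

\subsection{Uniform approximation by Lipschitz functions}

\begin{proposition}\label{prop:sand}
In the setting of Proposition \ref{prop:good}, let $2\sqrt t\le\ell_0$ and $\delta:=\delta(2\sqrt t)$. Let $n\in\N$, and let $f\in L^2(\mm_n)$ satisfy $|f|\le1$ and $\Ch_n(f)<\infty$. Then there are $(2/\sqrt t)$-Lipschitz functions $\varphi,\psi:Z\to[-1,1]$ with $\varphi\le Q_t\psi$ and
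\begin{equation}\label{eq:sand}
\int_{B_R}\big((f-\varphi)^++(\psi-f)^+\big)\,\d\mm_n\le t\big(e^\delta\Ch_n(f)+10\delta\big).
\end{equation}
\end{proposition}
\begin{proof}
By (C3) and truncation, it suffices to prove the estimate with $9\delta$ in place of $10\delta$ for Lipschitz $f:Z\to[-1,1]$. Put
\[
w(x,y):=f(x)-f(y)-\frac{\sfd^2(x,y)}{2t}.
\]
Let $\mathcal V$ be the maximum of $\int w\,\d\sigma$ over the weakly compact set of nonnegative measures whose marginals are both at most $\mm_n|_{B_R}$. Let $\mu_0,\mu_1$ be the marginals of a maximizer. Every optimal plan between them is also a maximizer, so it is concentrated on $\{w\ge0\}$. Hence the pair is $2\sqrt t$-short.

Take $\Pi$ from Proposition \ref{prop:good}. Using (C2) and Young's inequality, we get
\begin{align*}
\mathcal V&=\int f\,\d(\mu_0-\mu_1)-\frac{W_2^2(\mu_0,\mu_1)}{2t}\\
&\le\int\Big(f(\gamma_0)-f(\gamma_1)-\frac{|\dot\gamma|^2}{2t}\Big)\d\Pi+8\delta t\le te^\delta\Ch_n(f)+8\delta t .
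\end{align*}

Every coupling $\sigma$ of $\mm_n|_{B_R}$ with itself satisfies $\int w^+\d\sigma\le\mathcal V$. By Kantorovich duality there are $a,b\in C_b(Z)$ such that
\[
a(x)+b(y)\ge w^+(x,y),\qquad\int_{B_R}(a+b)\,\d\mm_n\le\mathcal V+\delta t.
\]
As $\inf a+\inf b\ge0$, we may assume $a,b\ge0$ after adding opposite constants.

Put $\varphi_0:=(f-a)\vee(-1)$, $\psi_0:=(f+b)\wedge1$ and $D:=(\sfd^2/2t)\wedge2$. Then $\varphi_0(x)-\psi_0(y)\le D(x,y)$, and $D$ is $(2/\sqrt t)$-Lipschitz in each variable. Define
\[
\psi(y):=\sup_x\{\varphi_0(x)-D(x,y)\},\qquad\varphi(x):=\inf_y\{\psi(y)+D(x,y)\}.
\]
These functions are $(2/\sqrt t)$-Lipschitz, and they satisfy $\varphi\le Q_t\psi$ and $\varphi_0\le\varphi\le\psi\le\psi_0$. In particular $(f-\varphi)^+\le a$ and $(\psi-f)^+\le b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mosco}}

\noindent{\bf Step 1: $\Gamma$-liminf for bounded functions.}
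By homogeneity assume $|f_n|\le1$. Passing to a subsequence, assume $\Ch_n(f_n)\to\mathcal E<\infty$. Fix $R$ and a small $t$, and let $\varphi_n,\psi_n$ be given by Proposition \ref{prop:sand}. Along a further subsequence they converge, uniformly on compact sets, to Lipschitz functions $\varphi,\psi$ with $\varphi\le Q_t\psi$.

Test $f_n-\varphi_n$ and $\psi_n-f_n$ against continuous functions with values in $[0,1]$ that vanish outside $B_R$. Taking suprema in the limit, we deduce from \eqref{eq:sand} that
\begin{equation}\label{eq:limit}
\int_{B_R}\big((f-\varphi)^++(\psi-f)^+\big)\,\d\mm_\infty\le t(e^\delta\mathcal E+10\delta).
\end{equation}
For $0<s\le t$ we have $\varphi\le Q_s\psi\le\psi$. So the integrand in \eqref{eq:limit} dominates both $\psi-Q_t\psi$ and $|Q_s\psi-f|$. By (C4) there is $s\in(0,t)$ such that $g_t:=Q_s\psi$ satisfies
\[
\frac12\int_{B_R}(\lip g_t)^2\,\d\mm_\infty\le e^\delta\mathcal E+10\delta,\qquad
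\int_{B_R}|g_t-f|\,\d\mm_\infty\le t(e^\delta\mathcal E+10\delta).
\]
Since $|g_t|\le1$, it follows that $g_t\to f$ in $L^2(B_R,\mm_\infty)$ as $t\downarrow0$.

Let $\chi_R:Z\to[0,1]$ be $(4/R)$-Lipschitz, equal to $1$ on $B_{R/2}$ and to $0$ outside $B_{3R/4}$. Applying (C1) to $\chi_Rg_t$ gives
\[
\sqrt{2\Ch_\infty(\chi_Rf)}\le\sqrt{2\mathcal E}+\frac4R\|f\|_{L^2(\mm_\infty)}.
\]
Letting $R\uparrow\infty$ yields $\Ch_\infty(f)\le\mathcal E$.

\smallskip\noindent{\bf Step 2: $\Gamma$-liminf in general.}
Assume again $\Ch_n(f_n)\to\mathcal E<\infty$, and let $f^M$ be an $L^2$-weak cluster point of $(-M)\vee f_n\wedge M$. Step 1 gives $\Ch_\infty(f^M)\le\mathcal E$. The functions $f^M$ are bounded in $L^2$, and $\|f^M-f\|_{L^1}\le M^{-1}\sup_n\|f_n\|_{L^2}^2$. So $f^M\to f$ weakly in $L^2(\mm_\infty)$, and (C1) gives $\Ch_\infty(f)\le\mathcal E$.

\smallskip\noindent{\bf Step 3: the remaining assertions.}
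The $\Gamma$-limsup inequality needs no curvature assumption \cite[Theorem 4.4]{Gi}. Indeed, for $g$ Lipschitz with bounded support, upper semicontinuity of $\lip_ag$ gives $\limsup_n\Ch_n(g)\le\frac12\int(\lip_ag)^2\,\d\mm_\infty$. One concludes by (C3) and a diagonal argument.

Mosco-convergence implies strong convergence of the resolvents and of the gradient flows, and it preserves the parallelogram identity. For varying measures this is shown in \cite[Corollary 6.10, Theorem 6.11 and the first proof of Theorem 7.2]{GMS}. Those arguments use the curvature bound only through Mosco-convergence. \qed

\section{Spectral convergence}

When $\Ch_n$ is quadratic, we define
\[
\lambda_j(X_n):=\inf_{\dim V=j+1}\ \sup_{f\in V\setminus\{0\}}\frac{2\Ch_n(f)}{\|f\|^2_{L^2(\mm_n)}},\qquad j\ge0,
\]
where $V$ ranges over subspaces of $L^2(\mm_n)$ and $\inf\emptyset=+\infty$. For discrete spectrum these are the eigenvalues of the Laplacian. Their convergence requires that functions of bounded energy do not concentrate on sets of vanishing measure. We prove this by a variant of the HWI argument of Otto and Villani \cite{OV}.

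\begin{lemma}\label{le:ui}
Assume \eqref{eq:H}. Let $z\in X_\infty$ and $r<L\wedge\frac\pi2\sqrt c$. If $\|f_n\|_{L^2(\mm_n)}$ and $\Ch_n(f_n)$ are bounded, then $f_n^2$ is uniformly integrable on $B_r(z)$ with respect to $\mm_n$.
\end{lemma}
\begin{proof}
Choose $\eta>0$ with $\ell:=r+2\eta<L\wedge\frac\pi2\sqrt c$. We use the notation of Lemma \ref{le:sine} with $B:=B_{3\ell}(z)$ and $A$ independent of $n$; note that $\omega<\pi/2$.

Let $\mu_1$ be the normalized restriction of $\mm_n$ to $B_\eta(z)$. Since $z\in X_\infty$, $E(\mu_1)$ is bounded for large $n$. Let $g$ be Lipschitz, vanishing outside $B_{r+\eta}(z)$, with $\int g^2\,\d\mm_n=1$. Put $\mu_0:=g^2\mm_n$. The pair $(\mu_0,\mu_1)$ is $\ell$-short, so \eqref{eq:sine} gives
\begin{equation}\label{eq:hwi}
\liminf_{t\downarrow0}\frac{E(\mu_0)-E(\mu_t)}t\ge\omega\cot\omega\,E(\mu_0)-\frac\omega{\sin\omega}E(\mu_1).
\end{equation}

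Put $g_t:=(g^2+t^2)^{1/2}$. We apply \eqref{eq:gibbs} to $\mu_t$ with $\xi=\log g_t^2$, and use $\Ent_n(\mu_0)\le\int\xi\,\d\mu_0$ and $\log x\le x-1$. This gives
\[
\frac{E(\mu_0)-E(\mu_t)}t\le2\int\frac{|g(\gamma_0)-g(\gamma_t)|}{t\,g_t(\gamma_t)}\,\d\Pi+t\,\mm_n(B).
\]
Since $g_t\ge t$, we have $g_t(\gamma_0)\le(1+\ell\,{\rm Lip}(g))g_t(\gamma_t)$. Hence the integrand is dominated by a multiple of $1/|g(\gamma_0)|$, which is $\Pi$-integrable. By Fatou's lemma, the upper limit as $t\downarrow0$ is at most $2\ell\int|g|\lip g\,\d\mm_n$.

As $\cot\omega>0$, comparison with \eqref{eq:hwi} bounds $E(\mu_0)$. Removing the normalization, we get
\[
\int g^2\log\frac{g^2}{\|g\|_{L^2}^2}\,\d\mm_n\le C\|g\|_{L^2}\big(\|g\|_{L^2}+\|\lip g\|_{L^2}\big),
\]
with $C$ independent of $n$. Apply this to the Lipschitz approximations of $f_n$ from (C3), multiplied by a fixed cut-off equal to $1$ on $B_r(z)$. Fatou's lemma then bounds $\int_{B_r(z)}f_n^2\log^+f_n^2\,\d\mm_n$ for large $n$.
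\end{proof}

\begin{theorem}[Convergence of the eigenvalues]\label{thm:spec}
Assume \eqref{eq:H}, with $\Ch_n$ quadratic for every $n\in\N$, and one of the following:
\begin{itemize}
\item[\rm i)] $\sup_n{\rm diam}\,X_n<L\wedge\frac\pi2\sqrt c$;
\item[\rm ii)] $X_\infty$ is compact and $X_n\to X_\infty$ in the Hausdorff distance;
\item[\rm iii)] $L=\infty$, \eqref{eq:H} holds for every $c$, and for some $C$ and $\bar x\in Z$ we have
\[
\int\sfd^2(\cdot,\bar x)f^2\,\d\mm_n\le C\big(\|f\|_{L^2(\mm_n)}^2+\Ch_n(f)\big)\qquad\text{for all }n\in\N,\ f\in L^2(\mm_n).
\]
\end{itemize}
Then every $L^2$-weakly converging sequence with bounded energies converges $L^2$-strongly, and $\lambda_j(X_n)\to\lambda_j(X_\infty)$ for every $j$.
\end{theorem}

The inequality in iii) is the uniform $\rm wLSTI$ assumption of \cite[Theorem 7.8]{GMS}.

\begin{proof}
Let $f_n\to f$ weakly with bounded energies, and fix $R$. In each case, the sets $X_n\cap B_R$ are covered for large $n$ by a fixed finite family of balls to which Lemma \ref{le:ui} applies. So $f_n^2$ is uniformly integrable on $B_R$.

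Given $\eta>0$, truncate $f_n$ at a large height $M$, divide by $M$, and apply Proposition \ref{prop:sand} with a small $t$. The integrand of \eqref{eq:sand} dominates $|f-\varphi|$. We thus obtain equibounded and equi-Lipschitz functions $g_n$ with $\|f_n-g_n\|_{L^2(B_R,\mm_n)}\le\eta$. Any subsequence of $(g_n)$ has a further subsequence converging pointwise to some $g$. Along it, with $\chi_R$ as above,
\[
\limsup_n\|\chi_Rf_n\|_{L^2(\mm_n)}\le\|\chi_Rg\|_{L^2(\mm_\infty)}+\eta\le\|\chi_Rf\|_{L^2(\mm_\infty)}+2\eta .
\]
Hence $\chi_Rf_n\to\chi_Rf$ strongly. In all three cases the tails of $f_n$ are uniformly small, so $f_n\to f$ strongly.

For the eigenvalues we argue as in \cite[Theorem 7.8]{GMS}. Take recovery sequences for a basis of a finite-dimensional subspace of $D(\Ch_\infty)$. Their mutual scalar products and energies converge, by the $\Gamma$-liminf inequality and the parallelogram identity. This gives $\limsup_n\lambda_j(X_n)\le\lambda_j(X_\infty)$.

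Conversely, take orthonormal bases of almost optimal subspaces, along a subsequence realizing $\liminf_n\lambda_j(X_n)<\infty$. They subconverge strongly to an orthonormal family. The $\Gamma$-liminf inequality on its span gives $\lambda_j(X_\infty)\le\liminf_n\lambda_j(X_n)$.
\end{proof}

\section{Sharpness of the assumptions}

\begin{theorem}\label{thm:sharp}\
\begin{itemize}
\item[\rm i)] Let $\Phi:[0,\infty)\to[1,\infty)$ be nondecreasing. Mosco-convergence holds along all converging sequences of $\CD(k_n,\infty)$ spaces with $\sup_n\int_{B_R}\Phi(k_n^-)\,\d\mm_n<\infty$ for every $R$, if and only if $\liminf_{r\to\infty}r^{-1}\log\Phi(r)>0$.
\item[\rm ii)] The constant $\pi$ in Theorem \ref{thm:cd} cannot be increased.
\item[\rm iii)] The constant $\pi/2$ in Theorem \ref{thm:spec} cannot be increased.
\item[\rm iv)] For $N>2$, case {\rm(b)} of Theorem \ref{thm:mosco} fails with $p=N/2$.
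\end{itemize}
\end{theorem}
\begin{proof}
We use intervals with measures $e^{-V}\d x$. If $V$ is Lipschitz, $k$ is bounded and $V''\ge k$ in distributions, such a space is $\CD(k,\infty)$. Indeed, its entropy is the Lebesgue entropy, which is displacement convex, plus $\int V\,\d\mu$.

\smallskip\noindent{\bf i)} Sufficiency is Theorem \ref{thm:mosco}. If the lower limit is zero, choose $\kappa_n\ge n^3$ with $\Phi(\kappa_n)\le e^{\kappa_n/n^2}$. On $\R$ put
\[
V_n(x):=\begin{cases}\frac{\kappa_n}2\big(\frac3{n^2}-x^2\big)&\text{if }|x|\le\frac1n,\\[2pt]
\frac{\kappa_n}n\big(\frac2n-|x|\big)^+&\text{if }|x|>\frac1n,\end{cases}
\qquad k_n:=-\kappa_n{\bf 1}_{[-1/n,1/n]} .
\]
Then $V_n''\ge k_n$, and $V_n\ge\kappa_n/n^2$ wherever $k_n\ne0$. So $\int_{-R}^R\Phi(k_n^-)\,\d\mm_n\le2R\Phi(0)+2$, and $\mm_n$ converges to the Lebesgue measure.

The function $(-1)\vee nx\wedge1$ has energy at most $ne^{-n}$. Multiplying by a fixed cut-off equal to $1$ near $0$, we get a sequence with bounded energies. Its strong limit has a jump, and hence infinite energy.

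\smallskip\noindent{\bf ii)} On $\R$, let $V_n(x):=n\sin(x/\sqrt c)$ on $[0,\pi\sqrt c]$ and $V_n:=0$ elsewhere. Put $k_n:=-V_n/c$. Then $V_n''\ge k_n$ and $e^{c|k_n|}\mm_n=\d x$, and the weak limit of $k_n$ is $0$. The limit measure is the Lebesgue measure on $\R\setminus(0,\pi\sqrt c)$. For every $\ell>\pi\sqrt c$, uniform measures on small intervals at the two sides of the gap form an $\ell$-short pair. This pair has no midpoint of finite entropy.

\smallskip\noindent{\bf iii)} Let $a:=\frac\pi2\sqrt c$, $\eta>0$ and $X_n:=[-\eta,a+\eta]$. Put $V_n:=0$ on $[-\eta,0]$, $V_n:=n\sin(x/\sqrt c)$ on $[0,a]$ and $V_n:=n$ on $[a,a+\eta]$. With $k_n:=-c^{-1}V_n{\bf 1}_{[0,a]}$, condition \eqref{eq:H} holds for $L=\infty$. The limit is $[-\eta,0]$ with the Lebesgue measure, so $\lambda_2(X_\infty)=4\pi^2/\eta^2$.

Extend $1$ and $\cos(\pi x/\eta)$ from $[-\eta,0]$ to fixed Lipschitz functions vanishing on $[a,a+\eta]$. As a third function take $\sin(\pi(x-a)/\eta){\bf 1}_{[a,a+\eta]}$. It is orthogonal to the first two in both norm and energy, and its Rayleigh quotient is $\pi^2/\eta^2$. Since $\mm_n([0,a])\to0$, we get $\limsup_n\lambda_2(X_n)\le\pi^2/\eta^2$. The diameter $a+2\eta$ is arbitrarily close to $a$.

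\smallskip\noindent{\bf iv)} We use a thin neck, in the spirit of the examples of Gallot \cite{Ga} and Aubry \cite{Au}. For $r>0$ and $T\ge1$, let $w$ be the even solution of $w''=1/(2Tr^2w)$ with $w(0)=e^{-T}$. Then $(w')^2=(T+\log w)/(Tr^2)$. Substituting $s=\log w$, we find that the interval $I:=\{w<1\}$ has length at most $Cr$, and that $\int_Iw^{-1}\,\d x=4Tr$.

For the measure $\mm:=(w\wedge1)^{N-1}\d x$ we have ${\rm Ric}_N=-(N-1)w''/w$ on $I$. Therefore
\[
\int_I({\rm Ric}_N^-)^{N/2}\,\d\mm=C_N\,r^{1-N}T^{1-N/2}.
\]
Outside $I$ the curvature vanishes. The two corners of $w\wedge1$ are concave, so they can be smoothed with an arbitrarily small increase of this integral.

The least energy of a transition from $-1$ to $1$ across $I$ is $2(\int_Iw^{1-N}\d x)^{-1}\le1/(2Tr)$. Take $r=1/n$, and $T$ so large that this energy and the curvature integral both tend to zero. The measures converge to the Lebesgue measure, and we conclude as in i).
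\end{proof}

\end{document}
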